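\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newcommand{\tpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf \thesubsection.} {\em #1. ---} }
\newcommand{\bpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf \thesubsection.} {\bf #1.} }

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\area}{\operatorname{area}}

\begin{document}
\pagestyle{plain}

\title{Writing an algebraic number into a fundamental group:
A short proof that Galois acts faithfully on the components of the
moduli space of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Easton and Vakil proved that $\Gal(\Qbar/\Q)$ acts faithfully on the
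irreducible components of the moduli space of surfaces of general type,
and that surfaces with very ample canonical bundle suffice to see this.
We give a short proof, which also yields the stronger statement for
connected components, due to Bauer, Catanese, and Grunewald. For each
algebraic number $z$, the Godeaux--Serre construction gives a surface
whose fundamental group is a wreath product of $A_5$ with a triangle
group. This abstract group determines $z$ up to complex conjugation. No
deformation space has to be computed.
\end{abstract}
\maketitle

{\parskip=8pt

\section{Introduction}

Let $X$ be a smooth projective variety over $\Qbar\subset\C$. Applying
$\si\in\Gal(\Qbar/\Q)$ to its equations gives a variety $\si(X)$ with the
same Betti numbers and the same \'etale fundamental group. Serre
\cite{S64} found that the topological fundamental groups can nevertheless
differ, and Milne and Suh \cite{MS} later gave examples among locally
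symmetric varieties.

Catanese asked whether {\em every} $\si\neq 1$ changes the deformation
class of some surface of general type. Equivalently, is the Galois action
on the connected components of Gieseker's moduli space $\mathfrak M$ of
such surfaces \cite{Gi} faithful? Easton and Vakil \cite{EV} proved
faithfulness on the irreducible components. They encode a number in a
configuration of points and lines, take an abelian cover of a blown-up
plane, and control its deformations and automorphisms by theorems of
Manetti \cite{Man} and Fantechi--Pardini \cite{FP}.

Bauer, Catanese, and Grunewald answered the question itself
(\cite{BCG}, correcting \cite{BCG0}). Using Belyi's theorem and Catanese's
weak rigidity theorem for surfaces isogenous to a product \cite{C00}, they
show that the kernel of the action is abelian. They then use the fact that
$\Gal(\Qbar/\Q)$ has no nontrivial abelian normal subgroup.
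Gonz\'alez-Diez and Jaikin-Zapirain \cite{GJ} showed that every $\si$
other than the identity and complex conjugation changes the fundamental
group of some Beauville surface. Their approach goes through automorphisms
of profinite triangle groups and anabelian results of Hoshi and Mochizuki
(see the account in \cite{Ku}).

The purpose of this note is to give a direct proof of the following
statement, which contains the Main Theorem of \cite{EV}.

\tpoint{Main Theorem}\label{main}
{\em For every $\si\neq1$ in $\Gal(\Qbar/\Q)$ there is a smooth projective
surface $X$ over $\Qbar$, with very ample canonical bundle, such that $X$
and $\si(X)$ lie on different connected components of $\mathfrak M$. In
particular, $\si$ moves every irreducible component through $[X]$, so the
Galois action is faithful on both the irreducible and the connected
components. If $\si$ is not complex conjugation, we may also arrange that
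$\pi_1(X)\not\cong\pi_1(\si(X))$.}

\noindent{\bf Strategy.}
By Belyi's theorem, the elliptic curve with $j$-invariant $z\in\Qbar$ is
the quotient of the upper half-plane $\HH$ by a finite-index subgroup
$\Ga$ of a triangle group $\De$. We cut out a surface with fundamental
group
\[
A_5^{\,\De/\Ga}\rtimes\De ,
\]
where $\De$ permutes the copies of the alternating group $A_5$. Dividing
by the largest finite normal subgroup gives back $\De$, and the stabilizer
of one copy of $A_5$ gives back $\Ga$. A hyperbolic triangle is determined
by its angles, so we also get back $\HH/\Ga$, up to orientation.

\bpoint{Miscellaneous remarks}\label{remarks}
{\em (a)} We need only two standard facts about $\mathfrak M$. The Galois
group acts on it by $[X]\mapsto[\si(X)]$, permuting the components. Smooth
canonically polarized surfaces on the same connected component are
deformation equivalent, hence diffeomorphic (see \cite{C13}). The other
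tools are uniformization and the theorems of Bertini and Lefschetz. We
include the short proofs of Belyi's theorem and of the rigidity of
triangle groups.

{\em (b)} The ingredients are not new. Encoding a number in a Galois Belyi
cover together with a subgroup of its Galois group is the first step of
\cite{BCG0,BCG}. The construction in \S\ref{surface} is that of Godeaux
and Serre \cite{S58}, with a curve as an extra factor, much as Serre used
an abelian variety in \cite{S64}. Lemma~\ref{triangle} is classical (cf.\
\cite{Mac,Kn}). Our treatment of complex conjugation rests on its not
being central, a point already noted in \cite{BCG0}.

{\em (c)} What appears to be new is the use of a wreath product, a
familiar device in group theory, to make the surface remember the
subgroup. The surfaces of \cite{BCG} remember the action of the finite
Galois group only up to its automorphisms, and these may move the
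subgroup. Overcoming this takes substantial work in \cite{BCG} and
\cite{GJ}. Here the problem does not arise.

\section{The argument}

Fix $z\in\Qbar$. We build a surface $X_z$, compute the fundamental groups
of all its conjugates, and read off the conjugates of $z$ from them.
Throughout, $\tau$ denotes an arbitrary element of $\Gal(\Qbar/\Q)$, and
topological terms refer to complex points.

\bpoint{Triangle groups background}\label{background}
Let $T\subset\HH$ be a hyperbolic triangle whose $i$th and $j$th sides
meet at an angle $\pi/m_{ij}$, with $m_{ij}\geq2$ an integer, and let
$r_1,r_2,r_3$ be the reflections in its sides. Then $r_ir_j$ is a rotation
of order $m_{ij}$ about a vertex. The {\em triangle group} of $T$ is
$\De=\langle r_1r_2,\,r_2r_3\rangle$. It is discrete, it fixes no point of
$\HH$, and $\HH/\De$ has area $2\area(T)$. The triangle groups are exactly
the cocompact Fuchsian groups for which the quotient is a sphere with
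three branch points \cite[\S10.6]{Bea}.

\tpoint{Lemma}\label{triangle}
{\em Every isomorphism $\varphi\colon\De\to\De'$ of triangle groups is
conjugation by an isometry of $\HH$, possibly reversing orientation.}

\noindent{\em Proof.}
Let $T,T'$ be the triangles. Replacing $\varphi$ by its inverse if
necessary, assume $\area(T)\leq\area(T')$. The elements
$a=\varphi(r_1r_2)$ and $b=\varphi(r_2r_3)$ are nontrivial of finite
order, so they are rotations. Their centers differ, as they generate
$\De'$. Let $s_2$ be the reflection in the line $\ell_2$ joining the
centers. Then $s_1=as_2$ and $s_3=s_2b$ are reflections in lines $\ell_1$
and $\ell_3$, which cross $\ell_2$ at the two centers. Since
$s_1s_3=\varphi(r_1r_3)$ has finite order, $\ell_1$ meets $\ell_3$, and
the three lines bound a triangle $U$. Since $s_is_j=\varphi(r_ir_j)$ has
order $m_{ij}$, the corresponding angle of $U$ is a positive integer
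multiple of $\pi/m_{ij}$. By Gauss--Bonnet, $\area(U)\leq\area(T)$, with
equality only if corresponding angles agree.

Every orbit of the discrete group
$\langle s_1,s_2,s_3\rangle=\De'\cup s_2\De'$ meets $U$. Indeed, take a
point of the orbit nearest to a fixed interior point of $U$. If some
$\ell_i$ separated the two points, $s_i$ would give a nearer one. Thus
$U\cup s_2U$ maps onto $\HH/\De'$, and
\[
\area(T')\leq\area(U)\leq\area(T)\leq\area(T').
\]
So $U$ has the same angles as $T$, and some isometry $u$ takes $T$ to $U$,
respecting the numbering of the sides. Then $ur_iu^{-1}=s_i$, and
$\varphi$ is conjugation by $u$. \qed

\bpoint{From the number to a curve}\label{curve}
Let $E$ be the elliptic curve over $\Qbar$ with $j(E)=z$. By Belyi's
theorem \cite{Bel}, there is a finite map $t\colon E\to\proj^1$ over
$\Qbar$ that is unbranched outside $\{0,1,\infty\}$.

(Here is Belyi's argument. Start with any finite map to $\proj^1$, and a
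finite Galois-stable set $S$ containing its branch points. If $S$ has
$d>0$ irrational points, compose with the monic polynomial $p\in\Q[x]$ of
degree $d$ having them as roots. Replace $S$ by the union of $p(S)$ and the
branch points of $p$, which has fewer than $d$ irrational points. Thus we
reach $S\subset\proj^1(\Q)$. If $|S|>3$, choose a coordinate over $\Q$ in
which $S$ contains $0,1,\infty$, and $k/(k+l)$ for positive integers
$k,l$. A suitable rational multiple of $x^k(1-x)^l$ maps these four points
into $\{0,1,\infty\}$ and is ramified nowhere else, so composing with it
lowers $|S|$. Once $|S|\leq3$, change the coordinate.)

Let $C$ be the smooth projective curve whose function field is the Galois
closure over $\Qbar(t)$ of $\Qbar(E)(y)$, where $y^5=t(t-1)$. Let $G$ be
the Galois group, and $G_E\subset G$ the subgroup with $C/G_E=E$. The curve
$y^5=t(t-1)$ has genus $2$ and is branched exactly over $0,1,\infty$.
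Composita and Galois closures create no new branch points. Hence $C$ has
genus at least $2$, and $C\to C/G=\proj^1$ is branched exactly over
$0,1,\infty$.

The same is true of $\tau(C)$ with its conjugate $G$-action. Identify the
universal cover of $\tau(C)$ with $\HH$, and let $\De_\tau\supset\Ga_\tau$
be the groups of all lifts to $\HH$ of elements of $G\supset G_E$. Then
$\De_\tau$ is a triangle group by \S\ref{background}. It surjects onto
$G$, the preimage of $G_E$ is $\Ga_\tau$, and
\begin{equation}\label{quotient}
\De_\tau/\Ga_\tau=G/G_E,\qquad \HH/\Ga_\tau\cong\tau(E).
\end{equation}

\bpoint{From the curve to a surface}\label{surface}
Put
\[
F=A_5^{\,G/G_E},\qquad W=F\rtimes G,\qquad V=C\times(\proj^3)^W ,
\]
where $G$ permutes the factors of $F$. The finite group $W$ acts on $C$
through $G$, and on $(\proj^3)^W$ by translating the indices. Let
$q\colon V\to Y=V/W$ be the quotient, a projective variety over $\Qbar$ of
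dimension $n=3|W|+1$. A point of $V$ with nontrivial stabilizer has two
equal coordinates in $\proj^3$. So $W$ acts freely over a smooth open set
$Y^\circ\subset Y$ whose complement has codimension at least $3$.

Choose a very ample line bundle $L$ on $Y$ such that the coherent sheaf
$\Omega^n_Y\otimes L$ is globally generated. Take general divisors
$Z_1,\dots,Z_{n-2}\in|L|$ defined over $\Qbar$, and set
\[
X=X_z=Z_1\cap\dots\cap Z_{n-2},\qquad X'=q^{-1}(X).
\]
By the bound on codimension, $X\subset Y^\circ$. The pullback of $|L|$ by
the finite map $q$ is ample and has no base points. By Bertini's theorem,
each $q^{-1}(Z_1\cap\dots\cap Z_i)$ is therefore a smooth ample divisor in
the preceding one, starting from $V$. In particular $X'$ is a smooth
connected surface, and so is its free quotient $X=X'/W$. By adjunction,
\[
K_X=(\Omega^n_Y\otimes L)|_X\otimes L^{\otimes(n-3)}|_X .
\]
The first factor is globally generated and the second is very ample, so
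{\em $K_X$ is very ample}.

\tpoint{Lemma}\label{pi}
{\em $\pi_1(\tau(X))\cong F\rtimes\De_\tau$, where $\De_\tau$ acts on $F$
through $G$.}

\noindent{\em Proof.}
Conjugating by $\tau$ preserves smoothness, ampleness, and freeness of an
action. So $\tau(X)$ is the free quotient $\tau(X')/W$, and $\tau(X')$ is
reached from $\tau(C)\times(\proj^3)^W$ by a chain of smooth ample
divisors. By the Lefschetz hyperplane theorem \cite[\S3.1]{L}, the
inclusion of a smooth ample divisor in a smooth projective variety of
dimension at least $3$ is an isomorphism on $\pi_1$. Hence so is the
projection $\tau(X')\to\tau(C)$. It follows that
\[
\widetilde X=\tau(X')\times_{\tau(C)}\HH
\]
is the universal cover of $\tau(X')$, and therefore of $\tau(X)$. The
group $W\times_G\De_\tau$ of pairs with the same image in $G$ acts on
$\widetilde X$ by $(w,\delta)(x,h)=(wx,\delta h)$. This action is simply
transitive on each fiber over $\tau(X)$. Indeed, given $(x,h)$ and
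$(x',h')$ in one fiber, exactly one $w$ takes $x$ to $x'$, and exactly one
lift $\delta$ of the image of $w$ in $G$ takes $h$ to $h'$. Thus
$\pi_1(\tau(X))\cong W\times_G\De_\tau=F\rtimes\De_\tau$. \qed

\tpoint{Proposition}\label{recover}
{\em Let $\tau,\rho\in\Gal(\Qbar/\Q)$. If
$\pi_1(\tau(X_z))\cong\pi_1(\rho(X_z))$, then $\rho(z)=\tau(z)$ or
$\rho(z)=\overline{\tau(z)}$.}

\noindent{\em Proof.}
A triangle group has no nontrivial finite normal subgroup: such a subgroup
would have a unique fixed point in $\HH$, which the whole group would fix.
So $F$ is the largest finite normal subgroup of $F\rtimes\De_\tau$. As
$A_5$ is simple and nonabelian, the minimal normal subgroups of $F$ are
its factors. The quotient $\De_\tau$ permutes them by conjugation, and by
\eqref{quotient} their stabilizers are the conjugates of $\Ga_\tau$. The
same holds for $\rho$.

By Lemma~\ref{pi}, an isomorphism of the fundamental groups therefore
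induces an isomorphism $\De_\tau\to\De_\rho$ taking $\Ga_\tau$ to a
conjugate of $\Ga_\rho$. By Lemma~\ref{triangle}, some isometry of $\HH$
conjugates $\Ga_\tau$ to $\Ga_\rho$. By \eqref{quotient}, it descends to a
holomorphic or antiholomorphic isomorphism $\tau(E)\to\rho(E)$. So the
$j$-invariants $\tau(z)$ and $\rho(z)$ are equal or complex conjugate.
\qed

\bpoint{Proof of the Main Theorem}
Write $c$ for complex conjugation and $\al$ for the real cube root of $2$.
Given $\si\neq1$, choose a number field $\Q(z)$ containing $\al$ on which
$\si$ is not the identity. If $\si\neq c$, take it large enough that $\si$
also differs from $c$ on it. Let $X=X_z$, which has very ample canonical
bundle.

If $\si\neq c$, then $\si(z)\notin\{z,\bar z\}$. By
Proposition~\ref{recover}, $\pi_1(X)\not\cong\pi_1(\si(X))$, so the two
surfaces lie on different connected components.

If $\si=c$, suppose that $X$ and $c(X)$ lie on the same connected
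component. Choose $\tau$ with $\tau(\al)$ not real. Then $\tau(X)$ and
$\tau c(X)$ also lie on a common connected component, so their fundamental
groups are isomorphic. Since $c(z)\neq z$, Proposition~\ref{recover} gives
$\tau c(z)=c\tau(z)$. Hence $\tau c=c\tau$ on $\Q(z)$. Evaluating at $\al$
shows that $\tau(\al)$ is real, a contradiction. \qed

\bpoint{Closing remarks}
For any $d\geq2$, one may replace $\proj^3$ by $\proj^{d+1}$ in
\S\ref{surface} and intersect $n-d$ divisors. This gives a $d$-fold with
very ample canonical bundle for which Lemma~\ref{pi} and
Proposition~\ref{recover} hold unchanged. The method does not aim at rigid
surfaces, so it does not recover the part of \cite{GJ} asserting that
Beauville surfaces suffice.

}

\end{document}
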